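\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\tr}{tr}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}

\begin{document}

\title[Cohomological fundamental theorems]{Cohomological fundamental theorems for the orthogonal and symplectic groups}
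\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cohomology of the orthogonal and symplectic groups, in odd characteristic, with coefficients in the $r$-th Frobenius twist of the algebra of polynomials in several vectors. We correct the generators in a theorem of Pham and find the exact range in which the cohomology algebra is free on them. For $r=1$ we prove first and second fundamental theorems in every rank, by computing the cohomology of the first Frobenius kernel for every odd prime. For $r\ge2$ we find the rank at which the first fundamental theorem breaks down.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\kk$ be an algebraically closed field of odd characteristic $p$. Let $V$ be a vector space of dimension $N\ge1$ with a nondegenerate bilinear form $\omega$ such that $\omega(w,v)=\epsilon\,\omega(v,w)$. Its isometry group $G$ is $\Or_N$ if $\epsilon=1$ and $\Sp_N$ if $\epsilon=-1$. Fix $\ell,r\ge1$, and put $q=p^r$ and $A=\kk[V^{\oplus\ell}]$. The subject of this paper is the rational cohomology algebra
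\[
H_N=H^*\bigl(G,A^{(r)}\bigr)=H^*\bigl(G,S^*(V^{\vee(r)\oplus\ell})\bigr).
\]
Cohomology commutes with field extensions, so the results also apply to the split groups over any field of characteristic $p$.

The classes of Friedlander and Suslin give higher contractions $(h|i|j)\in H_N^{2h}$ for $0\le h<q$ and $1\le i,j\le\ell$ (Subsection \ref{ss:classes}). To describe their relations, let
\[
R=\kk[t_0,\dots,t_{r-1}]/(t_0^p,\dots,t_{r-1}^p),\qquad t^h=\prod_a t_a^{h_a},
\]
where $h=\sum h_ap^a$ is the $p$-adic expansion. Let $\Fc$ be the space of $\epsilon$-symmetric $\kk$-bilinear forms on $R^\ell=\bigoplus Ru_i$ for which every $t_a$ is skew-adjoint. Let $\Fc_N\subset\Fc$ be the variety of forms of rank at most $N$. The functions $y_{hij}(\beta)=\beta(u_i,t^hu_j)$ satisfy $y_{hji}=\epsilon(-1)^hy_{hij}$, and those with
\begin{equation}\label{eq:index}
0\le h<q,\qquad 1\le i\le j\le\ell,\qquad i\ne j\ \text{ if }(-1)^h=-\epsilon
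\end{equation}
are coordinates on $\Fc$. Sending each coordinate $y_{hij}$ to $(h|i|j)$ defines a morphism of algebras
\[
\Psi:\kk[\Fc]\to H_N .
\]

\begin{mainthm}[The exact free range]\label{A}
The morphism $\Psi$ is an isomorphism if and only if $N\ge q\ell$ when $G=\Or_N$, and if and only if $N\ge q\ell-1$ when $G=\Sp_N$.
\end{mainthm}

Our main theorem removes every condition on $N$ for the first twist.

\begin{mainthm}[Cohomological First and Second Fundamental Theorems]\label{B}
Let $r=1$. For all $N$ and $\ell$, the morphism $\Psi$ induces an isomorphism $\kk[\Fc_N]\simeq H_N$.

In other words, the $(h|i|j)$ generate $H_N$, and the ideal of relations is the radical of the ideal of $(N+1)$-minors of the $p\ell\times p\ell$ matrix $\bigl((-1)^ay_{a+b,i,j}\bigr)_{(a,i),(b,j)}$, where $y_{hij}=0$ for $h\ge p$.
\end{mainthm}

One would like the same statement for all $r$. It is false, and we can say where it first fails.

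\begin{mainthm}[Higher twists]\label{C}
\leavevmode
\begin{enumerate}
\item If $N\ge q\ell-2$, then $\Psi$ is surjective. Outside the range of Theorem \ref{A}, its kernel is generated by the determinant (for $\Or_N$) or the Pfaffian (for $\Sp_N$) of the matrix $(y_{q-1,i,j})$.
\item Let $r\ge2$. In each of the following cases $H_N$ has nonzero classes of odd degree, so that $\Psi$ is not surjective:
\begin{enumerate}
\item $N$ is the largest integer less than $q\ell-2$ (the largest even one, for $\Sp_N$);
\item $N\le p^{r-1}$ and the identity component $G^\circ$ is not a torus.
\end{enumerate}
\end{enumerate}
\end{mainthm}

In degree zero, these results are the fundamental theorems of De Concini and Procesi \cite{dCP76}. A cohomological version for $\GL_n$, with $n$ large, is due to Touz\'e \cite[Theorem 6.15]{Tou12}. The starting point of this paper is the main theorem of Pham \cite{Pha23}, which concerns $N=2n\ge 2q\ell$. Theorem \ref{A} halves this bound, includes odd $N$, and shows that the new bound is optimal. Its sufficiency part uses Troesch coresolutions in the manner of these two papers.

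Theorem \ref{A} also corrects the list of generators in \cite{Pha23}, where $(h|i|i)$ is kept for all $h$ in the orthogonal case and discarded for all $h$ in the symplectic case. That list would give $H_N=\kk$ for $G=\Sp_N$ and $\ell=1$, whereas $(1|1|1)\neq0$ by Lemma \ref{lem:ev}. The difference comes from the sign $(-1)^h$ in the symmetry of the contractions.

Theorem \ref{B} rests on a computation of independent interest. Let $\g$ be the Lie algebra of $G$, let $G_r$ be the $r$-th Frobenius kernel, and let $\Nc=\{x\in\g:x^p=0\}$, with its reduced structure.

\begin{mainthm}\label{D}
For every odd $p$ and every $N$, there is an isomorphism of graded $G$-algebras $H^*(G_1,\kk)\simeq\kk[\Nc]^{(1)}$, with linear functions in degree $2$. If $M$ is a $G$-module with a good filtration, then
\[
H^*(G,M^{(1)})\simeq(\kk[\Nc]\otimes M)^G .
\]
\end{mainthm}

For $p$ larger than the Coxeter number, this is due to Friedlander and Parshall \cite{FP86} and Andersen and Jantzen \cite{AJ84}. The latter also treat some special cases with smaller $p$; see the survey \cite[Section 3]{Tou18}. Bendel, Nakano, Parshall and Pillen \cite{BNPP14} proved the analogue for small quantum groups over $\CC$. They reduced the computation of $H^*(G_1,\kk)$ to a normality statement and a vanishing statement in characteristic $p$. We know of no earlier unconditional proof for all odd $p$, and ours needs neither statement.

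Here is the idea. Bott's theorem remains true in characteristic $p$ for the weights that arise when an induced module is tensored with a twisted minuscule module. This forces $H^*(G^\circ,V^{\otimes d(1)})$ to be even, so its dimension is an Euler characteristic. The space $(\kk[\Nc]\otimes V^{\otimes d})^{G^\circ}$ turns out to have the same dimension, and Touz\'e's universal classes convert this equality into an isomorphism. Finally, the regular representation is approximated by tensor powers.

We do not treat $p=2$, and we do not determine $H_N$ when $r\ge2$ and $N<q\ell-2$.

\tableofcontents

\section{Review of good filtrations and twisted functors}

All groups are taken in their split form over $\mathbb F_p$, and $M^{(r)}$ is the pullback of $M$ along the $r$-th Frobenius endomorphism. Our general reference is \cite{Jan03}. The grading of $H_N$ inherited from $A$ is called the \emph{polynomial degree}.

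\subsection{Good filtrations and classical invariants}

Let $K$ be a product of general linear, orthogonal and symplectic groups. Call a $K$-module \emph{good} if its restriction to $K^\circ$ is filtered by induced modules $\nabla(\lambda)$. The index of $K^\circ$ is prime to $p$. We use the following standard facts.

\begin{itemize}
\item[(G1)] Good modules have no higher cohomology. They are closed under extensions, direct summands, tensor products and cokernels of injections. If $M$ is good for $K\times K'$, then $M^{K'}$ is good for $K$ \cite[II.4]{Jan03}.
\item[(G2)] The module $S^*(V\otimes W)$ is good for $\GL(V)\times\GL(W)$ (Cauchy filtration). A good $\GL(V)$-module is good for $G$ \cite{vdK01}.
\item[(G3)] For finite dimensional $M$, put $\chi(K,M)=\sum(-1)^i\dim H^i(K,M)$. If $M$ comes from a lattice over $\ZZ[1/2]$, then $\chi(K,M)=\dim M_\CC^{K_\CC}$, by the universal coefficient theorem. The same holds for $K^\circ$.
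\end{itemize}

Let $X=S^2$ if $\epsilon=1$ and $X=\Lambda^2$ if $\epsilon=-1$.

\begin{thm}[\cite{dCP76}]\label{thm:classical}
Let $W$ be a finite dimensional vector space. Then $S^*(W\otimes V^\vee)^G=S^*(XW)/J_N$, where $J_N$ is the ideal of the variety of $\epsilon$-symmetric forms on $W$ of rank at most $N$. This ideal is generated by the $(N+1)$-minors if $\epsilon=1$, and by the Pfaffians of size $N+2$ if $\epsilon=-1$.

Similarly, $S^*(W\otimes(E\oplus E^\vee))^{\GL(E)}$ is the coordinate ring of the variety of bilinear forms on $W$ of rank at most $\dim E$.
\end{thm}

\begin{lem}\label{lem:det}
The $\GL(W)$-modules $S^*(XW)$ and $J_N$ are good.
\end{lem}

\begin{proof}
For $S^*(XW)$, take $N$ large and use (G1) and (G2). A submodule lies in $J_N$ if and only if it vanishes on the forms supported on the first $N$ coordinates. This means that all its dominant weights have more than $N$ nonzero parts. Such partitions form a lower set for the dominance order, so $J_N$ is a step of a good filtration in each degree.
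\end{proof}

\subsection{Troesch coresolutions}\label{ss:troesch}

Let $\Pc$ be the category of strict polynomial functors. The functor $S^{d(r)}$ has an injective coresolution whose terms are distinct graded pieces of $S^{qd}(\kk^q\otimes-)$, for a suitable grading of $\kk^q$ (\cite{Tro05}; see \cite[Section 3]{Tou12}). Put $W=\kk^{q\ell}$ and precompose with $\kk^\ell\otimes-$. We obtain an injective coresolution $T^\bullet$ of $S^d(\kk^\ell\otimes I^{(r)})$ by summands of $S^{qd}(W\otimes-)$.

By the Yoneda lemma, the orthogonal idempotents that define these summands, and the differentials, belong to the Schur algebra $\Gamma^{qd}\End(W)$. They therefore define a complex in every polynomial $\GL(W)$-module $F$ of degree $qd$. Denote its cohomology by $\Tc(F)$, placed in polynomial degree $d$. Extend $\Tc$ additively, with $\Tc(F)=0$ if $F$ is homogeneous of degree not divisible by $q$. Short exact sequences give long exact sequences, and $\dim\Tc(F)\le\dim F$.

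For a strict polynomial functor $F$ with Kuhn dual $F^\sharp$, the Yoneda lemma gives $\Tc(F(W))=\Ext^*_\Pc(F^\sharp,S^*(\kk^\ell\otimes I^{(r)}))$. The exponential formula \cite[Theorem 1.7]{FFSS99} then gives an isomorphism, natural in the functors $F$ and $F'$,
\begin{equation}\label{eq:kunneth}
\Tc(F(W)\otimes F'(W))\simeq\Tc(F(W))\otimes\Tc(F'(W)).
\end{equation}
The terms of $T^\bullet(V^\vee)$ are good $G$-modules. Hence, with $Q=S^*(XW)$,
\begin{equation}\label{eq:HN}
H_N\simeq\Tc(Q/J_N).
\end{equation}
If $V$ is a nondegenerate subspace of a space of dimension $N'$, the restriction map $H_{N'}\to H_N$ is induced by $Q/J_{N'}\to Q/J_N$.

\subsection{The classes $(h|i|j)$}\label{ss:classes}

By \cite[Theorem 4.10]{FS97}, the Yoneda algebra $\Ext^*_\Pc(I^{(r)},I^{(r)})$ is $\kk[\xi_0,\dots,\xi_{r-1}]/(\xi_a^p)$, with $\xi_a$ of degree $2p^a$. Evaluating $\xi^h=\prod\xi_a^{h_a}$ on $V$ gives a class in $H^{2h}(G,\gl(V)^{(r)})$. We define $(h|i|j)$ to be its image under the $G$-map
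\[
\gl(V)\to A,\qquad y\mapsto\bigl((v_1,\dots,v_\ell)\mapsto\omega(v_i,yv_j)\bigr).
\]
By naturality of $\xi^h$, these classes are preserved by the maps $H_{N'}\to H_N$.

Commuting matrices $z_0,\dots,z_{r-1}$ with $z_a^p=0$ define a homomorphism $\mathbb G_{a,r}\to\GL(V)$, $t\mapsto\prod\exp(t^{p^a}z_a)$. Suslin, Friedlander and Bendel \cite[Theorem 5.2]{SFB97} proved that, for suitably normalized $\xi_a$, there is an algebra map $H^{\mathrm{ev}}(\mathbb G_{a,r},\kk)\to\kk$ which sends the pullback of $\xi_a$ to the matrix of $q$-th powers of the entries of $z_a$.

\begin{lem}\label{lem:ev}
\leavevmode
\begin{enumerate}
\item Let $x_0,\dots,x_{r-1}\in\Nc$ commute. There is an algebra map $H^{\mathrm{ev}}(G_r,\kk)\to\kk$ which sends $\xi_a|_{G_r}\in H^*(G_r,\kk)\otimes\gl(V)$ to $x_a$ for all $a$.
\item For each $\beta\in\Fc_N$, there is an algebra map $H_N^{\mathrm{ev}}\to\kk$ which sends every $(h|i|j)$ to $y_{hij}(\beta)$. In particular $\ker\Psi$ vanishes on $\Fc_N$.
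\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $z_a\in\g$ be the matrix of $q$-th roots of the entries of $x_a$. The adjoint of $\exp(tz_a)$ is its inverse $\exp(-tz_a)$, so the homomorphism above takes values in $G_r$.

(2) Embed $R^\ell/\operatorname{rad}\beta$ in $V$ as an orthogonal summand. Let $x_a$ act as $t_a$ on it and as zero on the complement, and let $v_i$ be the image of $u_i$. Restrict to $H^{\mathrm{ev}}(G_r,\kk)\otimes A$, apply (1), and evaluate at $(v_1,\dots,v_\ell)$.
\end{proof}

\section{Euler characteristic and parity of $H^*(G,M^{(r)})$}

In this section we compute the Euler characteristic for every $r$. We then show that it equals the dimension when $r=1$ and $M$ is a tensor power of $V$.

\subsection{The Euler characteristic}\label{ss:euler}

Let $\Sigma$ be the set of $N-\epsilon$ consecutive integers, or half-integers, which is symmetric about $0$. Among the $q$ classes of integers (respectively half-integers) modulo $q$, one is its own opposite. Let $N_0-\epsilon$ be the number of elements of $\Sigma$ in it. The other classes form $s=(q-1)/2$ opposite pairs. Let $N_i$ be the number of elements of $\Sigma$ in either class of the $i$-th pair. Then $N=N_0+2\sum_{i\ge1}N_i$. Define
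\[
L=L_0\times\GL_{N_1}(\CC)\times\dots\times\GL_{N_s}(\CC)\subset G_\CC ,
\]
where $L_0$ is $\Or_{N_0}(\CC)$ or $\Sp_{N_0}(\CC)$, acting on $V_\CC=\CC^{N_0}\oplus\bigoplus(\CC^{N_i}\oplus\CC^{N_i\vee})$.

The next formula is a form of a theorem of Rains on powers of random matrices \cite{Rai03}.

\begin{pro}\label{pro:euler}
Let $M$ be $V^{\otimes d}$ or a homogeneous component of $A$. Then $\chi(G^\circ,M^{(r)})=\dim M_\CC^{L^\circ}$ and $\chi(G,M^{(r)})=\dim M_\CC^{L}$.
\end{pro}

\begin{proof}
Let $f$ be the character of the $\GL(V)$-module $M$. The character of $M^{(r)}$ is $g\mapsto f(g^q)$. The Grothendieck group of $\GL(V)$ is spanned by modules defined over $\ZZ$. So by (G3), each Euler characteristic is the mean value of $f(g^q)$ on the corresponding compact group. Weyl's formula gives
\[
\chi(G^\circ,M^{(r)})=\sum_w\operatorname{sgn}(w)\dim M_{(\rho-w\rho)/q},
\]
where $w$ runs over the elements of the Weyl group with $w\rho\equiv\rho$ modulo $q$.

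The coordinates of $\rho$ are the positive elements of $\Sigma$, together with $0$ if $G=\Or_{2n}$. Hence, up to conjugacy, the roots of $L^\circ$ are the $\alpha$ with $\langle\rho,\alpha^\vee\rangle\in q\ZZ$, and the elements $w$ above form the Weyl group of $L^\circ$. Each class meets $\Sigma$ in an arithmetic progression of difference $q$, so $\rho/q$ takes the value $1$ on the simple coroots of $L^\circ$. Thus $(\rho-w\rho)/q=\rho_L-w\rho_L$, and the sum equals $\dim M_\CC^{L^\circ}$.

If $N$ is odd, then $G=G^\circ\times\{\pm1\}$ and $L=L^\circ\times\{\pm1\}$, which gives the second formula. If $G=\Or_{2n}$, we must also compare the mean values on the nonidentity components. By Weyl's integration formula, the eigenvalues on that component of $\Or(2n)$ are $1$, $-1$, and $2n-2$ others distributed as in the compact form of $\Sp_{2n-2}$. The same holds for $\Or(N_0)$. Since $\Sp_{2n-2}$ and $\Or_{2n}$ have the same set $\Sigma$, the symplectic case gives the result.
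\end{proof}

By Theorem \ref{thm:classical}, $A_\CC^L$ is the coordinate ring of a product of determinantal varieties. The ambient space has coordinates of polynomial degree $2$, and its dimension is $\ell(\ell+\epsilon)/2+s\ell^2=\dim\Fc$. The codimension of the product is
\begin{equation}\label{eq:kappa}
\kappa=\frac{d_0(d_0+\epsilon)}2+\sum_{i\ge1}d_i^2,\qquad d_i=\max(\ell-N_i,0).
\end{equation}
Note that
\begin{equation}\label{eq:defect}
d_0+2\sum_{i\ge1}d_i\ge q\ell-N .
\end{equation}

\subsection{Parity for tensor powers}

\begin{thm}\label{thm:parity}
For all $d$, we have $H^{\mathrm{odd}}(G^\circ,V^{\otimes d(1)})=0$.
\end{thm}

We may assume that $G^\circ$ is not a torus. Let $\widetilde G$ be its simply connected cover, and let $B$ be the negative Borel subgroup of $\widetilde G$. The kernel of the cover has order prime to $p$, so the cohomology is unchanged. Write $H^i(\nu)=R^i\operatorname{ind}_B^{\widetilde G}\nu$, and let $l(w)$ be the length of $w$.

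\begin{lem}\label{lem:bott}
Suppose that $\langle\nu+\rho,\alpha^\vee\rangle>-p$ for all positive roots $\alpha$. If $\nu+\rho$ is singular, then $H^*(\nu)=0$. Otherwise, let $w\cdot\nu$ be dominant. Then $H^*(\nu)$ is $\nabla(w\cdot\nu)$, concentrated in degree $l(w)$.
\end{lem}

\begin{proof}
For a simple root $\alpha$, \cite[II.5.4]{Jan03} says that $H^*(\lambda)=0$ if $\langle\lambda+\rho,\alpha^\vee\rangle=0$, and that $H^i(\lambda)\simeq H^{i+1}(s_\alpha\cdot\lambda)$ for all $i$ if $0<\langle\lambda+\rho,\alpha^\vee\rangle<p$.

If $\nu+\rho$ is dominant, use the first fact or Kempf's theorem. Otherwise choose a simple root $\alpha$ with $\langle\nu+\rho,\alpha^\vee\rangle<0$, and apply the second fact to $\lambda=s_\alpha\cdot\nu$. Since $s_\alpha$ permutes the other positive roots, $\lambda$ satisfies the hypothesis and has one negative pairing fewer. We conclude by induction.
\end{proof}

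\begin{proof}[\bfseries Proof of Theorem \ref{thm:parity}]
Let $Y=V$ if $N$ is even, and let $Y$ be the spin module if $N$ is odd. Every weight $\eta$ of $Y$ satisfies $|\langle\eta,\alpha^\vee\rangle|\le1$ for all roots $\alpha$. The parity $c$ of $\sum_{\alpha>0}\langle\eta,\alpha^\vee\rangle$ does not depend on $\eta$, since these weights are congruent modulo the root lattice. Put
\[
e(\nu)=\sum_{\alpha>0}\bigl\lfloor\langle\nu+\rho,\alpha^\vee\rangle/p\bigr\rfloor .
\]
We claim that, for dominant $\mu$,
\begin{equation}\label{eq:parity}
H^i\bigl(\widetilde G,\nabla(\mu)\otimes Y^{\otimes m(1)}\bigr)\ne0
\ \Longrightarrow\ i\equiv e(\mu)+e(0)+mc\pmod 2 .
\end{equation}
For $m=0$, the group vanishes unless $i=0$ and $\mu=0$.

Let $m>0$ and $M=Y^{\otimes(m-1)(1)}$. The group in \eqref{eq:parity} equals $H^i(B,\mu\otimes Y^{(1)}\otimes M)$. If it is nonzero, then $H^i(B,\nu\otimes M)\ne0$ for some $\nu=\mu+p\eta$. Lemma \ref{lem:bott} applies to $\nu$. So $\lambda=w\cdot\nu$ is dominant for some $w$, and $H^{i-l(w)}(\widetilde G,\nabla(\lambda)\otimes M)\ne0$.

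For $\alpha>0$, the numbers $\langle\lambda+\rho,\alpha^\vee\rangle$ are a permutation of the numbers $|\langle\nu+\rho,\alpha^\vee\rangle|$. Exactly $l(w)$ of the pairings $\langle\nu+\rho,\alpha^\vee\rangle$ are negative, and these lie strictly between $-p$ and $0$. Therefore
\[
e(\lambda)=e(\nu)+l(w)\equiv e(\mu)+c+l(w),
\]
and \eqref{eq:parity} follows by induction.

Taking $\mu=0$, we see that $Y^{\otimes m(1)}$ has even cohomology when $m$ is even. If $N$ is even and $d$ is odd, the central element $-1$ kills all the cohomology of $V^{\otimes d(1)}$. If $N$ is odd, Clifford multiplication embeds $V$ in $\End(Y)\simeq Y^{\otimes2}$, and the trace form splits this embedding. So $V^{\otimes d}$ is a summand of $Y^{\otimes 2d}$.
\end{proof}

\section{Closures of nilpotent orbits}

In this section we study the $G$-module $\kk[\Nc]$. We use the variety of Kraft and Procesi \cite{KP82} and the method of Donkin \cite{Don90}, which was adapted to the orthogonal and symplectic groups by Goldstein \cite{Gol11} and by Xiao and Shu \cite{XS15}. We give proofs of the statements in the form that we need. The first two subsections are also valid over $\CC$.

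\subsection{The Kraft--Procesi variety}

Let $x\in\g$ be nilpotent, with $G$-orbit $\Oc$. Nilpotent $G$-orbits are classified by Jordan type, and $\overline\Oc$ consists of the $y\in\g$ with $\operatorname{rk}y^i\le\operatorname{rk}x^i$ for all $i$ \cite[Theorem 3.10]{Hes76}.

The space $V_i=x^iV$ carries the nondegenerate form $\omega_i(x^iv,x^iw)=\omega(v,x^iw)$, of sign $(-1)^i\epsilon$. Let $K_i$ be its isometry group, with Lie algebra $\kf_i$. Put
\[
K=\prod_{i\ge1}K_i,\qquad U_i=\Hom(V_i,V_{i+1}),\qquad U=\prod_{i\ge0}U_i .
\]
For $\phi\in U_i$, define $\phi^*$ by $\omega_i(v,\phi^*w)=\omega_{i+1}(\phi v,w)$. Then $\phi^{**}=-\phi$, $\phi^*\phi\in\kf_i$ and $\phi\phi^*\in\kf_{i+1}$. Let $Z\subset U$ be the subscheme defined by the $\dim K$ equations
\begin{equation}\label{eq:Z}
\phi_{i-1}\phi_{i-1}^*=\phi_i^*\phi_i\qquad(i\ge1).
\end{equation}
Write $z_i=\phi_i^*\phi_i$.

\begin{lem}\label{lem:dim}
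Let $\Oc_i\subset\kf_i$ and $\Oc_{i+1}\subset\kf_{i+1}$ be nilpotent orbits. The variety $Y_i$ of all $\phi\in U_i$ with $\phi^*\phi\in\Oc_i$ and $\phi\phi^*\in\Oc_{i+1}$ satisfies
\[
2\dim Y_i\le\dim U_i+\dim\Oc_i+\dim\Oc_{i+1}.
\]
\end{lem}

\begin{proof}
The pairs $(\phi,\phi^*)$ with $\phi\in Y_i$ are nilpotent representations of the cyclic quiver with two vertices. They lie in finitely many orbits of $\GL(V_i)\times\GL(V_{i+1})$. The tangent vectors to such an orbit are the pairs $(b\phi-\phi a,\,a\phi^*-\phi^*b)$. If such a pair has the form $(\psi,\psi^*)$, then taking adjoints shows that $\psi$ is unchanged when $a,b$ are replaced by their skew-adjoint parts. It therefore suffices to bound the dimension of
\[
T_\phi=\{b\phi-\phi a: a\in\kf_i,\ b\in\kf_{i+1}\}.
\]
The form $\langle\psi',\psi\rangle=\tr(\psi'^*\psi)$ is nondegenerate on $U_i$, so its rank on $T_\phi$ is at least $2\dim T_\phi-\dim U_i$. On the other hand,
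\[
2\langle b'\phi-\phi a',\,b\phi-\phi a\rangle=\tr(a'[a,\phi^*\phi])-\tr(b'[b,\phi\phi^*]),
\]
so this rank is at most $\dim\Oc_i+\dim\Oc_{i+1}$.
\end{proof}

\begin{lem}\label{lem:ci}
The scheme $Z$ is a reduced complete intersection of codimension $\dim K$, and $\Oc\subset z_0(Z)\subset\overline\Oc$.
\end{lem}

\begin{proof}
On $Z$ we have $z_0^i=\psi_i^*\psi_i$, where $\psi_i=\phi_{i-1}\cdots\phi_0$. Thus $z_0\in\overline\Oc$, and similarly each $z_i$ is nilpotent. The open subscheme $Z^\circ=z_0^{-1}(\Oc)$ contains the point $\phi_i=x|_{V_i}$.

On $Z^\circ$, the map $\psi_i$ is surjective, and it pulls $\omega_i$ back to the form $\omega(v,z_0^iw)$. So the fibres of $Z^\circ\to\Oc$ are free $K$-orbits. Since $\phi_{i-1}$ is surjective, the map $\psi\mapsto\psi\phi_{i-1}^*+\phi_{i-1}\psi^*$ is onto $\kf_i$. Hence the equations \eqref{eq:Z} have independent differentials on $Z^\circ$. It follows that $Z^\circ$ is smooth, of dimension
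\[
\dim U-\dim K=\dim\Oc+\dim K=\tfrac12(\dim U+\dim\Oc).
\]

Now fix the orbits $\Oc_i$ of all the $z_i$. By homogeneity and Lemma \ref{lem:dim}, the fibres of $Y_i\to\Oc_i$ have dimension at most $\frac12(\dim U_i-\dim\Oc_i+\dim\Oc_{i+1})$. Summing over $i$, the corresponding stratum of $Z$ has dimension at most $\frac12(\dim U+\dim\Oc_0)$. So $Z\smallsetminus Z^\circ$ has smaller dimension than $Z^\circ$. Thus $Z$ is a generically reduced complete intersection, and is therefore reduced.
\end{proof}

\subsection{Good filtrations and invariants}

\begin{thm}\label{thm:orbit}
Write $C=\kk[\overline\Oc]=\kk[\g]/I$.
\begin{enumerate}
\item The $G$-modules $C$ and $I$ are good.
\item We have $\kk[Z]^K=C$ and $H^{>0}(K,\kk[Z])=0$.
\item The algebra $(C\otimes A)^G$ is generated by the functions $(z,v_1,\dots,v_\ell)\mapsto\omega(v_i,z^hv_j)$.
\item The graded character of $C$ is the same as for the complex orbit with the same Jordan type.
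\end{enumerate}
\end{thm}

\begin{proof}
We prove (1)--(3) by induction on the order of nilpotency. For $x=0$ they follow from Theorem \ref{thm:classical} and Lemma \ref{lem:det}. For $x\neq0$, use primes for the objects attached to $x|_{V_1}$. Thus $G'=K_1$ and $K=G'\times K'$.

\underline{(1) and (2).} By Lemma \ref{lem:ci}, the entries of $\phi_0\phi_0^*-z_1$ form a regular sequence in $\kk[U_0]\otimes\kk[Z']$, with quotient $\kk[Z]$. They are $K'$-invariant, and this ring is $K'$-acyclic by induction. Dividing by them one at a time, we find that $\kk[Z]$ is $K'$-acyclic, and that they form a regular sequence in $\kk[U_0]\otimes C'$ with quotient $D=\kk[Z]^{K'}$. In other words,
\[
D=\kk[U_0]\otimes_{\kk[\g']}C',\qquad \Tor_{>0}^{\kk[\g']}(\kk[U_0],C')=0 .
\]

Let $J$ be the kernel of $\kk[U_0]\to D$. Tensoring the normalized bar resolution of $I'$ with $\kk[U_0]$ gives a left resolution of $J$ by the modules
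\[
\kk[U_0]\otimes\kk[\g']_{>0}^{\otimes j}\otimes I' .
\]
These are good for $G\times G'$, and the resolution is finite in each degree. By (G1), $J$ and $D$ are good for $G\times G'$.

Hence $\kk[Z]$ is $K$-acyclic, and $\kk[U_0]^{G'}\to\kk[Z]^K$ is surjective with good kernel $J^{G'}$. By Theorem \ref{thm:classical} and Lemma \ref{lem:det}, $z_0^*:\kk[\g]\to\kk[U_0]^{G'}$ is also surjective with good kernel. The composite has kernel $I$, by Lemma \ref{lem:ci}. This proves (1) and (2).

\underline{(3).} Since $J\otimes A$ is good, $(\kk[U_0]\otimes A)^{G\times G'}$ surjects onto $(C\otimes A)^G$. Apply Theorem \ref{thm:classical} and Lemma \ref{lem:det} with $W=V_1\oplus\kk^\ell$. The functions $\phi_0\phi_0^*$, $\phi_0v_i$ and $\omega(v_i,v_j)$ give a surjection
\[
\kk[\g']\otimes A'\otimes S^*(X\kk^\ell)\to(\kk[U_0]\otimes A)^G
\]
whose kernel is good for $G'$. It remains surjective on $G'$-invariants. As $I'$ maps to zero in $D$, the algebra $(C\otimes A)^G$ is a quotient of $(C'\otimes A')^{G'}\otimes S^*(X\kk^\ell)$. We conclude by induction, since
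\[
\omega_1(\phi_0v_i,z_1^h\phi_0v_j)=\omega(v_i,z_0^{h+1}v_j).
\]

\underline{(4).} By (2) and the Koszul resolution of $\kk[Z]$, the character of $C$ is
\[
\sum_j(-1)^j\chi\bigl(K,\Lambda^j(\operatorname{Lie}K)^\vee\otimes\kk[U]\bigr),
\]
computed separately in each degree and each weight of $G$. Now apply (G3).
\end{proof}

\subsection{The restricted nullcone}

In this subsection, $L$ is the group of Subsection \ref{ss:euler} for $q=p$. The complex geometry used below can also be found in \cite[Chapter 3]{BNPP14}.

\begin{pro}\label{pro:count}
The variety $\Nc$ is the closure of a $G$-orbit, and
\[
\dim(\kk[\Nc]\otimes V^{\otimes d})^{G^\circ}=\dim(V_\CC^{\otimes d})^{L^\circ}.
\]
\end{pro}

\begin{proof}
Write $N=mp+b$ with $0\le b<p$. Among the Jordan types in $\g$ with parts at most $p$, there is a largest one for the dominance order. It is given in the table, together with $N_0$. Its orbit $\Oc$ is dense in $\Nc$. It is connected, because in the orthogonal case it has an odd part.
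\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|c|c|}
\hline
G& b&\text{Jordan type}&N_0\\ \hline
\Sp_N&\text{even}&(p^m,b)&m\\
\Sp_N&\text{odd}&(p^{m-1},p-1,b+1)&m-1\\
\Or_N&0&(p^m)&m\\
\Or_N&\text{odd}&(p^m,b)&m+1\\
\Or_N&\text{even, positive}&(p^m,b-1,1)&m+2\\ \hline
\end{array}
\]
In each row, $N_0$ is the number of odd parts, and it is also one of the $p$ column lengths of the partition. The other column lengths lie in $\{m,m+1\}$, and so do $N_1,\dots,N_s$. Comparing sums, the column lengths are $N_0,N_1,N_1,\dots,N_s,N_s$. The usual formula for the dimension of a centralizer gives
\[
\dim G-\dim\Oc=\tfrac12\Bigl(N_0^2+2\sum_{i\ge1}N_i^2-\epsilon N_0\Bigr)=\dim L .
\]

By Theorem \ref{thm:orbit}(1) and (4), we may now work over $\CC$. Let $P\subset G^\circ$ be the stabilizer of a self-dual flag whose quotients have dimensions $N_1,\dots,N_s,N_0,N_s,\dots,N_1$. Its Levi factor is $L^\circ$. Its nilradical $\mathfrak u$ lowers a flag with $p$ steps, so $\mathfrak u\subset\Nc$. The proper map $\pi:G^\circ\times^P\mathfrak u\to\Nc$ has image of dimension $\dim G-\dim L$, so it is surjective. A nilpotent endomorphism lowers exactly one flag whose quotients have its column lengths as dimensions, in a prescribed order. Hence $\pi$ is birational.

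By \cite[Theorem 16.2]{KP82}, a complex orbit closure is normal unless it has a minimal degeneration of type (e). Such a degeneration becomes the orthogonal degeneration $(2n,2n)>(2n-1,2n-1,1,1)$ after common rows and columns are removed. This requires a nonzero even part in the orthogonal case, and two different odd parts in the symplectic case. Neither occurs in the table. So $\Nc$ is normal, and $\CC[\Nc]=\operatorname{ind}_P^{G^\circ}S^*(\mathfrak u^\vee)$.

The higher derived functors of induction vanish on $S^*(\mathfrak u^\vee)$, by the Grauert--Riemenschneider theorem. Thus, for $M=V_\CC^{\otimes d}$, the dimension we want is
\[
\chi\bigl(P,S^*(\mathfrak u^\vee)\otimes M\bigr)
=\sum_j(-1)^j\dim\bigl(\Lambda^j\mathfrak u^\vee\otimes S^*\mathfrak u^\vee\otimes M\bigr)^{L^\circ}
=\dim M^{L^\circ}.\qedhere
\]
\end{proof}

\section{Cohomology of the first Frobenius kernel}

In this section we combine the two preceding ones to prove Theorem \ref{D}.

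\subsection{Approximation by tensor powers}

\begin{lem}\label{lem:embed}
Every finite dimensional $G^\circ$-module $F$ embeds in a finite direct sum of tensor powers of $V$.
\end{lem}

\begin{proof}
The Steinberg module $\mathrm{St}=\nabla((p^m-1)\rho)$ is self-dual. It is a $G^\circ$-module because $p$ is odd. For large $m$, the tensor identity and Kempf's theorem show that $\mathrm{St}\otimes F$ and $\mathrm{St}\otimes F^\vee$ are good. So $F$ embeds in the tilting module $\mathrm{St}\otimes\mathrm{St}\otimes F$.

The modules $\Lambda^jV$ are tilting by (G2), and every dominant weight of $G^\circ$ is a maximal weight of some tensor product of them. Hence every indecomposable tilting module is a summand of such a product \cite[II.E.6]{Jan03}. Finally, $\Lambda^jV$ embeds in $V^{\otimes j}$.
\end{proof}

\subsection{Proof of Theorem \ref{D}}

Let $r=1$ and write $\gl=\gl(V)$. The restriction of $\xi_0$ lies in $H^2(G_1,\kk)\otimes\gl^{(1)}$. It defines a morphism of $G$-algebras
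\[
\varphi:\kk[\gl]^{(1)}\to H^*(G_1,\kk).
\]
Let $\widetilde I\subset\kk[\gl]$ be the ideal of $\Nc$. By Lemma \ref{lem:ev}(1), $\ker\varphi\subset\widetilde I$. We must show that $\varphi$ is surjective with kernel $\widetilde I$.

Touz\'e \cite{Tou10} constructed classes $c[d]\in H^{2d}(\GL(V),\Gamma^d(\gl)^{(1)})$ whose images in $H^{2d}(\GL(V),\gl^{\otimes d(1)})$ are the cup powers of $\xi_0$. Let $M$ be a $G^\circ$-module. An element $f$ of $(\kk[\gl]_d\otimes M)^{G^\circ}$ is a morphism $\Gamma^d(\gl)\to M$. Sending $f$ to $f_*c[d]$ defines a map, natural in $M$,
\[
\theta_M:(\kk[\gl]\otimes M)^{G^\circ}\to H^*(G^\circ,M^{(1)}).
\]
Its composite with restriction to $G_1$ is $\varphi\otimes1$. Therefore $\ker\theta_M\subset(\widetilde I\otimes M)^{G^\circ}$.

\underline{Tensor powers.} Let $M$ be a finite direct sum of tensor powers of $V$. The map $(\kk[\gl]\otimes M)^{G^\circ}\to(\kk[\Nc]\otimes M)^{G^\circ}$ is surjective, by Theorem \ref{thm:orbit}(1) and because $\g$ is a summand of $\gl$. Propositions \ref{pro:count} and \ref{pro:euler} and Theorem \ref{thm:parity} now give
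\[
\dim\operatorname{im}\theta_M\ge\dim(\kk[\Nc]\otimes M)^{G^\circ}
=\chi(G^\circ,M^{(1)})=\dim H^*(G^\circ,M^{(1)}).
\]
So equality holds, which means that
\begin{equation}\label{eq:theta}
\theta_M\text{ is surjective, with kernel }(\widetilde I\otimes M)^{G^\circ}.
\end{equation}

\underline{The regular representation.} The module $\kk[G^\circ]$ is injective. By Lemma \ref{lem:embed}, the inclusion of any finite dimensional submodule in $\kk[G^\circ]$ factors through a sum of tensor powers. Cohomology commutes with filtered colimits. So every class in $H^*(G^\circ,\kk[G^\circ]^{(1)})$, and every element of $(\widetilde I\otimes\kk[G^\circ])^{G^\circ}$, comes from such a sum. By naturality, \eqref{eq:theta} holds for $M=\kk[G^\circ]$.

Now $\kk[G^\circ]^{(1)}\simeq\operatorname{ind}_{G_1}^{G^\circ}\kk$, and this induction functor is exact. By Shapiro's lemma, restriction to $G_1$ followed by evaluation at the identity identifies the target of $\theta_M$ with $H^*(G_1,\kk)$. Evaluation at the identity also identifies its source with $\kk[\gl]$, and $\theta_M$ becomes $\varphi$. This proves the first assertion.

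\underline{Good modules.} For a $G$-module $M$, the Lyndon--Hochschild--Serre spectral sequence of $G_1\subset G$ now reads
\[
E_2^{i,2j}=H^i(G,\kk[\Nc]_j\otimes M)\Longrightarrow H^{i+2j}(G,M^{(1)}),
\]
with zero odd rows. If $M$ is good, it is concentrated in the column $i=0$, by Theorem \ref{thm:orbit}(1). So restriction to $G_1$ gives the second isomorphism. \qed

\section{Cohomology of the orthogonal and symplectic groups}

In this section we prove the three theorems on $H_N$. We give each $y_{hij}$ polynomial degree $2$, so that $\Psi$ preserves the polynomial degree.

\subsection{Proof of Theorem \ref{A}}

Suppose that $N$ satisfies the bound. Then $J_N=0$ for $W=\kk^{q\ell}$. By \eqref{eq:HN}, the restriction $H_{N'}\to H_N$ is an isomorphism for all $N'\ge N$, and it commutes with $\Psi$. We may thus assume that $V=E\oplus E^\vee$, with $E$ isotropic and as large as we wish. Then $\Fc_N=\Fc$, so $\Psi$ is injective by Lemma \ref{lem:ev}.

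As $p$ is odd, $Q$ is a summand of $S^*(W\otimes W)$. So $H_N$ is a summand of
\[
\Tc(S^*(W\otimes W))=H^*(\GL(E),A^{(r)}).
\]
For $\dim E\ge q\ell$, the latter is a polynomial algebra on classes of even degree \cite[Theorem 6.15]{Tou12}. Hence $H_N$ is even. By Proposition \ref{pro:euler}, it has the same Hilbert series as $A_\CC^L$ for the polynomial degree. For large $N$ we have $\kappa=0$ in \eqref{eq:kappa}, so this is the Hilbert series of $\kk[\Fc]$. Thus $\Psi$ is bijective.

Conversely, suppose that $\Psi$ is bijective. Then $H_N$ is even, so $A_\CC^L$ has the Hilbert series of $\kk[\Fc]$, and $\kappa=0$. This forces $d_i=0$ for $i\ge1$. It also forces $d_0=0$ if $\epsilon=1$, and $d_0\le1$ if $\epsilon=-1$. The bound follows from \eqref{eq:defect}. \qed

\medskip

For large $N$, Theorem \ref{A} and Lemma \ref{lem:ev}(2) show that $\Psi(y_{hij})=(h|i|j)$ for all triples, and not only for those in \eqref{eq:index}. By restriction this holds for every $N$. In particular, $(h|j|i)=\epsilon(-1)^h(h|i|j)$.

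\subsection{Proof of Theorem \ref{B}}

The module $A$ is good. By Theorem \ref{D}, restriction to $G_1$ is an isomorphism of algebras
\[
H_N\simeq\kk[\Nc\times V^{\oplus\ell}]^G .
\]
It sends $(h|i|j)$ to the function $\omega(v_i,x^hv_j)$. These functions generate, by Theorem \ref{thm:orbit}(3), so $\Psi$ is surjective.

Their values at a point $(x,v_1,\dots,v_\ell)$ are the coordinates of the pullback of $\omega$ along $R^\ell\to V$, $t^hu_i\mapsto x^hv_i$. This form lies in $\Fc_N$. Hence $\Psi$ kills the ideal of $\Fc_N$, and Lemma \ref{lem:ev}(2) gives the opposite inclusion. The matrix in the statement is the Gram matrix of the generic form in the basis $(t^au_i)$. \qed

\subsection{Proof of Theorem \ref{C}(1)}

Put $m=q\ell$. The cases not covered by Theorem \ref{A} are $\Or_{m-1}$, $\Or_{m-2}$, and $\Sp_{m-2}$ with $\ell$ even. In the orthogonal cases, let $\delta$ be the determinant of $(y_{q-1,i,j})$ and let $c=2$. In the symplectic case, let $\delta$ be its Pfaffian and let $c=1$. Thus $\delta$ is irreducible, of polynomial degree $c\ell$.

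Theorem \ref{A} identifies $\kk[\Fc]$ with $\Tc(Q)$, and $\Psi$ with $\Tc(Q)\to\Tc(Q/J_N)$. So $\ker\Psi$ is the image of $\iota:\Tc(J_N)\to\Tc(Q)$, and $\Psi$ is surjective if $\iota$ is injective.

\underline{Step 1: $\Psi$ kills a power of $\delta$.} Applying $\xi^b$ to the vector $v_j$ gives $m$ even classes $\alpha_{bj}\in H^*(G,(V\otimes A)^{(r)})$. Composing the covector $\omega(v_i,-)$ with $\xi^a$ gives $m$ even classes $\alpha'_{ai}\in H^*(G,(V^\vee\otimes A)^{(r)})$. The determinant of the contractions $\langle\alpha'_{ai},\alpha_{bj}\rangle$ is the image of the cup product of all these classes under a map which antisymmetrizes $m>N$ copies of $V$. Hence it is zero.

The entry $\langle\alpha'_{ai},\alpha_{bj}\rangle$ comes from $\xi^a\xi^b$. It vanishes for $a+b\ge q$, and equals $(q-1|i|j)$ for $a+b=q-1$. So the determinant is $\pm\det\bigl((q-1|i|j)\bigr)^q$.

\underline{Step 2: $\dim\Tc(J_N)_d\le\dim\kk[\Fc]_{d-c\ell}$.} Let $\Delta=(\Lambda^mW)^{\otimes c}$, which has dimension one. By \eqref{eq:kunneth}, $\Tc(\Delta\otimes Q)$ satisfies the bound. For $\Or_{m-1}$ and $\Sp_{m-2}$, the ideal $J_N$ is principal and isomorphic to $\Delta\otimes Q$.

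For $\Or_{m-2}$, we use J\'ozefiak's resolution of the ideal of submaximal minors \cite{Joz78}:
\[
0\to\Delta\otimes\Lambda^2W\otimes Q\to\Delta\otimes\mathfrak{sl}(W)\otimes Q\to\Delta\otimes S^2W^\vee\otimes Q\to J_N\to0 .
\]
By \eqref{eq:kunneth}, $\Tc$ vanishes on a tensor product of values of functors if one factor is $W$ or $\Lambda^{m-1}W=\Lambda^mW\otimes W^\vee$. So it vanishes on the first and third terms, which are summands of such products. It also vanishes on $\Delta\otimes W\otimes W^\vee\otimes Q$. By the trace sequence, its value on the second term is therefore a shift of $\Tc(\Delta\otimes Q)$, which gives the bound.

\underline{Step 3.} In the two principal cases, the inclusion $J_N\subset Q$ is the composite $\Delta\otimes Q\to Q\otimes Q\to Q$. Here $\Delta\to Q$ comes from the morphism of functors given by minors or Pfaffians. By Step 1, $\iota\neq0$. The naturality of \eqref{eq:kunneth} then shows that $\Tc(\Delta)\to\Tc(Q)$ is nonzero. So $\ker\Psi$ contains a nonzero element $\delta'$ of polynomial degree $c\ell$. The same holds for $\Or_{m-2}$, by restriction from $\Or_{m-1}$.

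The image of $\iota$ thus contains the ideal $(\delta')$. By Step 2, $\iota$ is injective with image $(\delta')$. By Step 1, $\delta'$ divides a power of $\delta$, so $(\delta')=(\delta)$. \qed

\subsection{Proof of Theorem \ref{C}(2)}

\underline{(a).} Suppose that $H_N$ is even. It then has the Hilbert series of $A_\CC^L$. By Lemma \ref{lem:ev}, $\kk[\Fc_N]$ is a graded subquotient of $H_N$. Therefore $\operatorname{codim}\Fc_N\ge\kappa$. We shall contradict this inequality.

Let $\mathfrak m$ be the maximal ideal of $R$. Let $\tau:R\to\kk$ be the coefficient of $t^{q-1}$, and let the bar denote the involution $t_a\mapsto-t_a$. Each $\beta\in\Fc$ can be written $\beta(u,u')=\tau(\bar u^{\mathsf T}\mathbf b\,u')$, for a unique $\ell\times\ell$ matrix $\mathbf b$ over $R$ with $\bar{\mathbf b}^{\mathsf T}=\epsilon\mathbf b$. Suppose that $\mathbf b$ has corank $e$ modulo $\mathfrak m$. Then $\mathbf b$ is congruent to the block sum of an invertible matrix and an $e\times e$ matrix $\mathbf b'$ with entries in $\mathfrak m$. The corank of $\beta$ is $\dim_\kk\operatorname{coker}\mathbf b'$. In each case below, the bound on $\kappa$ comes from \eqref{eq:kappa} and \eqref{eq:defect}.

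\begin{itemize}
\item Let $G=\Or_{q\ell-3}$, so that $\kappa\ge2$. The locus $e=1$ has codimension one. On it, $\mathbf b'$ is fixed by the involution, so it lies in $\mathfrak m^2$. The corank of $\beta$ is then at least $1+r\ge3$. Thus $\operatorname{codim}\Fc_N\le1$.
\item Let $G=\Sp_{q\ell-3}$ with $\ell$ odd, so that $\kappa\ge1$. The locus $e=1$ is dense. On it $\mathbf b'^p=0$, so the corank is at least $q/p\ge3$. Thus $\Fc_N=\Fc$.
\item Let $G=\Sp_{q\ell-4}$ with $\ell$ even, so that $\kappa\ge2$. The locus $e=2$ has codimension one. On it, reduction modulo $\mathfrak m^2$ shows that the corank is at least $2(1+r)-2\ge4$. Thus $\operatorname{codim}\Fc_N\le1$.
\end{itemize}

\underline{(b).} The module $M=S^2(V^\vee)$ of quadratic functions of $v_1$ is a summand of $A$. By Proposition \ref{pro:euler},
\[
\chi(G,M^{(r)})=\dim M_\CC^L\le\lceil N/2\rceil .
\]
Let $(-1)^h=\epsilon$. The form whose only nonzero coordinate is $y_{h11}$ has rank $\prod_a(h_a+1)$, which is at most $h+1$. By Lemma \ref{lem:ev}, $(h|1|1)\ne0$ whenever this rank is at most $N$.

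This applies to the $\lceil N/2\rceil$ values $h<N$ of the right parity. It also applies to $h=p^{r-1}$ for $\Sp_N$, where the rank is $2$, and to $h=2p^{r-1}$ for $\Or_N$ with $N\ge3$, where the rank is $3$. These classes have distinct degrees. So $\dim H^{\mathrm{ev}}(G,M^{(r)})>\chi(G,M^{(r)})$, and the odd cohomology is nonzero. \qed

\end{document}
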